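\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thesis}[defn]{Thesis}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ntn}[defn]{Notation}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{thmlit}{Theorem}
\renewcommand{\thethmlit}{\Alph{thmlit}}

\newcommand{\eff}{\mathcal{F}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\vc}{\mathfrak{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Trap}}
\newcommand{\rn}{\operatorname{range}}
\newcommand{\fst}{\operatorname{first}}
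\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\br}{\vspace{2mm}}

\title{Cofinal families on $\aleph_2$ may all have infinite VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove, relative to a measurable cardinal, that consistently every cofinal family of finite subsets of $\omega_2$
has infinite VC-dimension. The existence of such a family of finite dimension is therefore independent of ZFC.
More generally, the first cardinal with no such family can be any one of $\aleph_2, \aleph_3, \dots, \aleph_\omega$,
and these are the only possibilities. In our model for $\aleph_2$, all lower finite lattices of size $\aleph_2$ have
infinite breadth. The proof gives a free set theorem for finite covers in which the dimension grows
while the cardinal stays fixed.
\end{abstract}

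\maketitle

How simple can a family of finite sets be, if it is required to cover every finite subset of a large set $X$?
Call $\eff \subseteq [X]^{<\aleph_0}$ \emph{cofinal} if each finite subset of $X$ is contained in a member of $\eff$.
Such families entered model theory through the honest definitions of Chernikov and Simon \cite{CS},
where the relevant measure of simplicity is VC-dimension.
On a countable set a chain suffices. Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} found a cofinal family of
dimension $2$ on $\omega_1$, and showed that on $\omega_n$ the dimension is at least $n+1$. Their work left open:

\begin{qst}[see \cite{BBKS}, \cite{BKP}] \label{q:main}
Is there a cofinal family of finite subsets of $\omega_2$ with finite VC-dimension? Is there one on each $\omega_n$?
\end{qst}

A positive answer is consistent. Ben-Neria, Kaplan and Peterzil \cite{BKP} showed that the lower bound $n+1$ may be attained.

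A special case has a longer history in lattice theory. An \emph{$n$-ladder} is a lattice whose principal ideals are finite and
whose elements have at most $n$ lower covers. Its principal ideals form a cofinal family of VC-dimension at most $n$.
In 1984 Ditor \cite{Ditor} asked whether there is an $(n+1)$-ladder of size $\aleph_n$. Consistent examples were given by
Wehrung \cite{Wehrung} for $n=2$ and by Notaro \cite{Notaro1} for all $n$. The closest earlier negative result we know is
Notaro's theorem \cite{Notaro2} that the nonexistence of a $3$-ladder of size $\aleph_2$ is equiconsistent with a Mahlo cardinal.
That theorem concerns the least possible dimension, and families with a lattice structure.
Here we exclude all finite dimensions at once, with no structural assumption on the family.

\begin{thm-m}[Theorem \ref{t:main} below]
If a measurable cardinal is consistent, then it is consistent with GCH that every cofinal family of finite subsets of $\omega_2$
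has infinite VC-dimension. For each $2 \leq n < \omega$, it is likewise consistent that $\aleph_n$ is the
first cardinal with this property.
\end{thm-m}

Our interest in free sets comes from Malliaris and Shelah's proof that Keisler's order is infinite \cite{MiSh}.
They enclose the finite pieces of a problem in small enveloping sets, and ask whether these envelopes can
absorb all configurations of a forbidden kind. To show that they cannot, they use a form of the
Kuratowski--Sierpi\'nski free set theorem in which the free set is made to land on a prescribed configuration
(\cite{MiSh}, \S\S 1, 2, 5). Our setting is analogous. The envelopes are the members of $\eff$, and the prescribed configurations
are monochromatic boxes. In \cite{MiSh}, as in the classical theorem, each new dimension costs one more cardinal.
The work here is to remove that cost, using the following hypothesis.

\begin{defn} \label{d:rich}
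A nonempty family $\de$ of infinite subsets of $X$ is \emph{rich} when:
\begin{enumerate}
\item[(a)] if a member of $\de$ is partitioned into finitely many pieces, then some piece contains a member of $\de$;
\item[(b)] if $Y_0 \supseteq Y_1 \supseteq \cdots$ belong to $\de$, then $\bigcap_{k<\omega} Y_k$ contains a member of $\de$.
\end{enumerate}
\end{defn}

By a theorem of Galvin, Jech and Magidor \cite{GJM}, also due to Laver, $\omega_2$ can carry such a family; see \S \ref{s:rich}.
The proof is organized around an informal principle.

\begin{thesis} \label{th}
Over a rich family, a dimension can be paid for with finitely many undetermined parameters instead of a cardinal.
\end{thesis}

\begin{disc} \emph{(of \ref{th})}
Let $B$ be a finite set containing the first terms of an infinite sequence. Then somewhere the sequence leaves $B$.
We arrange that, wherever this happens, the point outside $B$ is interchangeable with an earlier point inside $B$,
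relative to the parameters which produced it. Those parameters have then gained a dimension.
Two teams of parameters take turns extending the sequence. At every possible point of departure we insert
a further construction of the same kind, which uses the dimension just gained.
\end{disc}

What does this say about the cardinals $\aleph_n$? Set mappings distinguish them from one another in ZFC.
By Theorem \ref{t:main}, the dimension of cofinal families need not do so: it may take the values $1$ at $\aleph_0$,
$2$ at $\aleph_1$, and $\infty$ at $\aleph_2$. The same jump occurs for lower finite lattices and for locally finite algebras
(Corollary \ref{c:lattice}).

\tableofcontents

\section{Preparation}

We identify an integer $m$ with $\{0, \dots, m-1\}$. Concatenation of tuples is written $u \cat v$, and $X^0 = \{ \emptyset \}$.

\begin{defn}
A family $\eff$ \emph{shatters} a set $S$ if every subset of $S$ has the form $B \cap S$ with $B \in \eff$.
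The \emph{VC-dimension} of $\eff$ is the supremum of the sizes of the finite sets it shatters.
Let $\vc$ be the least infinite cardinal $\lambda$ such that every cofinal $\eff \subseteq [\lambda]^{<\aleph_0}$
has infinite VC-dimension.
\end{defn}

Taking traces on a subset preserves cofinality and does not increase dimension. So an infinite set $X$ has a cofinal family
of finite dimension if and only if $|X| < \vc$. We quote two results, which are needed only to locate $\vc$ exactly
and to obtain the positive half of the independence.

\begin{thmlit}[\cite{BBKS}] \label{t:bbks}
$\aleph_2 \leq \vc \leq \aleph_\omega$.
\end{thmlit}

\begin{thmlit}[Notaro \cite{Notaro1}] \label{t:notaro}
If $\square_{\aleph_m}$ holds for all $1 \leq m < \omega$, then for each $n<\omega$ there is an $(n+1)$-ladder of
cardinality $\aleph_n$.
\end{thmlit}

A join-semilattice is \emph{lower finite} if its principal ideals are finite. It has \emph{breadth} at most $n$ if the
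join of any nonempty finite set is the join of at most $n$ of its elements.

\begin{obs} \label{o:lattice}
The principal ideals of a lower finite join-semilattice form a cofinal family of finite sets.
Its VC-dimension is at most $n$ if the semilattice has breadth at most $n$, or is an $n$-ladder $(n \geq 1)$.
\end{obs}

\begin{proof}
A finite set lies below its join, which gives cofinality. Suppose $S$ is shattered and $|S| \geq 2$.
Then $\bigvee (S \setminus \{x\}) < \bigvee S$ for each $x \in S$, so $|S|$ is at most the breadth.
Choose a lower cover of $\bigvee S$ above each $\bigvee (S \setminus \{x\})$. These covers are distinct, since any two of the
sets $S \setminus \{x\}$ have union $S$. So $\bigvee S$ has at least $|S|$ lower covers.
\end{proof}

The members of a general family need not be closed under intersection, so there is no closure operator in which
to look for free sets. We use the following substitute.

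\begin{defn} \label{d:box}
An \emph{$s$-box} is a set $\prod_{t<s} \{a_t, b_t\} \subseteq X^s$ with $a_t \neq b_t$ for all $t<s$.
A set $B$ \emph{splits} this box if it contains exactly one of $a_t, b_t$ for each $t<s$.
The only $0$-box is $\{\emptyset\}$, and every set splits it.
\end{defn}

\begin{defn} \label{d:sp}
Let $\Sp_r(X)$ be the statement:
\begin{quotation}
for every coloring $\chi$ of $X^r$ with finitely many colors there is a finite $F \subseteq X$ such that
every finite $B$ with $F \subseteq B \subseteq X$ splits an $r$-box on which $\chi$ is constant.
\end{quotation}
\end{defn}

The box is allowed to depend on $B$. In \S \ref{s:split} we connect $\Sp_r$ with VC-dimension.
Sections \ref{s:rich}--\ref{s:trap} prove in ZFC that a rich family on $X$ gives $\Sp_r(X)$ for every $r$.

\section{Key splitting properties} \label{s:split}

\begin{claim} \label{c:vc}
If $\Sp_r(X)$ holds, then every cofinal $\eff \subseteq [X]^{<\aleph_0}$ has VC-dimension at least $r$.
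\end{claim}

\begin{proof}
Suppose $\eff$ shatters no set of size $r$. For each $\bar{x} \in X^r$ choose $\chi(\bar{x}) \subseteq r$ such that
\[ \{ t < r : x_t \in B \} \neq \chi(\bar{x}) \quad \mbox{ for all } B \in \eff. \]
If $\bar{x}$ has no repetition this is possible by assumption. If $x_t = x_{t'}$ with $t \neq t'$, take $\chi(\bar{x}) = \{t\}$.

Let $F$ be given by $\Sp_r(X)$ for $\chi$, and let $B \in \eff$ contain $F$. Then $B$ splits a box on which $\chi$ has
a constant value $\sigma$. This box has a vertex $\bar{x}$ with $\{ t : x_t \in B \} = \sigma = \chi(\bar{x})$,
a contradiction.
\end{proof}

For comparison, here is what the classical method gives. This is the lower bound of \cite{BBKS}, proved by
Kuratowski's argument (see \cite{EHMR}, \S 46). It will not be used later.

\begin{obs} \label{o:kur}
$\Sp_{n+1}(\omega_n)$ holds for each $n<\omega$.
\end{obs}

\begin{proof}
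Given $\chi$, choose $a_n, \dots, a_0$ in this order, with $a_i \in \omega_i$, subject to the following requirement
(where $\omega_{-1} = \emptyset$). For each finite $S \subseteq \omega_{i-1}$, infinitely many $b \in \omega_i$ satisfy
\[ \chi(\bar{x}, b, a_{i+1}, \dots, a_n) = \chi(\bar{x}, a_i, a_{i+1}, \dots, a_n) \quad \mbox{ for all } \bar{x} \in S^i. \]
Each $S$ excludes finitely many values of $a_i$, and there are fewer than $\aleph_i$ sets $S$, so this is possible.
Given a finite $B \supseteq \{a_0, \dots, a_n\}$, choose $b_0, \dots, b_n \notin B$ in this order, where $b_i$ is
such a $b$ for $S = \{ a_j, b_j : j<i \}$. In any vertex of $\prod_{i \leq n} \{a_i, b_i\}$ we may replace the $b_i$ by the $a_i$,
from right to left, without changing the color.
\end{proof}

\section{Rich families and their products} \label{s:rich}

We first recall why rich families can exist on small cardinals. The argument is that of \cite{GJM}.

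\begin{claim} \label{c:gjm}
Let $\kappa$ be measurable, let $\mu < \kappa$ be regular and uncountable, and let $G$ be generic for the L\'evy collapse
$\mathbb{P} = \Col(\mu, {<}\kappa)$. Then in $V[G]$ there is a rich family on $\kappa = \mu^+$.
\end{claim}

\begin{proof}
Let $j: V \rightarrow M$ be the ultrapower by a normal measure on $\kappa$. Then $j(\mathbb{P}) = \mathbb{P} \times \mathbb{Q}$, where
$\mathbb{Q} = \Col(\mu, [\kappa, j(\kappa)))$ is separative and is countably closed in $V[G]$.
If $H \subseteq \mathbb{Q}$ is generic over $V[G]$, then $j$ lifts to an embedding $V[G] \rightarrow M[G \times H]$.

Work in $V[G]$. For $Y \subseteq \kappa$, let $\| Y \|$ be the Boolean value of ``$\kappa \in j(Y)$'' in the completion of $\mathbb{Q}$.
This is a Boolean homomorphism which preserves countable intersections and vanishes on finite sets.
Each $q \in \mathbb{Q}$ is $j(f)(\kappa)$ for some $f: \kappa \rightarrow \mathbb{P}$ in $V$, and then
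$Y_q = \{ \alpha : f(\alpha) \in G \}$ has $\| Y_q \| = q$. Let
\[ \de = \{ Y \subseteq \kappa : \| Y \| \in \mathbb{Q} \}. \]
Any $Y$ with $\| Y \| > 0$ contains a member of $\de$, namely $Y \cap Y_q$ for $q \leq \| Y \|$.
This gives \ref{d:rich}(a), and together with the countable closure of $\mathbb{Q}$ it gives \ref{d:rich}(b).
\end{proof}

\begin{conv}
Until the end of \S \ref{s:trap}, $\de$ is a rich family on a set $X$.
\end{conv}

An undetermined tuple of parameters will be represented by its tree of possible values.

\begin{defn}
For $P \subseteq X^n$ and a tuple $u$ of length at most $n$, let $P_u = \{ v : u \cat v \in P \}$.
If $n>0$, let $\fst(P)$ be the set of first coordinates of members of $P$. Define $\de_n$ by induction on $n$:
\begin{enumerate}
\item the only member of $\de_0$ is $\{ \emptyset \}$;
\item $P \subseteq X^{n+1}$ belongs to $\de_{n+1}$ if $\fst(P) \in \de$ and $P_{\langle x \rangle} \in \de_n$ for all $x \in \fst(P)$.
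\end{enumerate}
For $P \in \de_n$, write $P' \leq P$ to mean that $P' \in \de_n$ and $P' \subseteq P$.
\end{defn}

\begin{obs} \label{o:prod}
Let $P \in \de_n$.
\begin{enumerate}
\item If $u \in X^k$ is an initial segment of a member of $P$, then $P_u \in \de_{n-k}$.
\item If $Z \in \de$, then $Z^m \times P \in \de_{m+n}$.
\item Any function from $P$ to a finite set is constant on some $P' \leq P$.
\item Any decreasing $\omega$-sequence in $\de_n$ has a lower bound in $\de_n$.
\item If $Z \in \de$ and $S$ is finite, then $Z \setminus S$ contains a member of $\de$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) and (2) follow from the definition, and (5) from \ref{d:rich}(a). We prove (3) and (4) by induction on $n$.
For (3), shrink each $P_{\langle x \rangle}$ to make the function constant there, and then shrink $\fst(P)$ to make the constant
independent of $x$. For (4), given $\langle P^k : k<\omega \rangle$, choose $Z \in \de$ contained in every $\fst(P^k)$,
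and for each $x \in Z$ choose a lower bound of $\langle P^k_{\langle x \rangle} : k < \omega \rangle$.
\end{proof}

\section{The readiness condition} \label{s:ready}

In this section we prepare a coloring so that, whenever asked, it can exchange one of its variables for
many interchangeable parameters. These parameters must range over a set which is named only at the time of the request.

\begin{conv}
Fix an integer $N \geq 2$. The notions ``ready'' and $\Tr$ below depend on $N$, which will be specified in \ref{c:sp}.
\end{conv}

\begin{defn}
Let $L$ be a finite set, and let $L^{(s)}$ be the set of sequences from $L$ of length $s$ without repetition.
\begin{enumerate}
\item A \emph{supply} on $L$ is a sequence $\bar{Y} = \langle Y_i : i \in L \rangle$ of members of $\de$.
For supplies on the same set, $\bar{Z} \leq \bar{Y}$ means that $Z_i \subseteq Y_i$ for all $i$.
\item An \emph{$s$-test} on $L$ is a triple $\bt = (P, \psi, c)$ where, for some $n<\omega$ and some finite set $K$,
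\[ P \in \de_n, \qquad \psi: X^s \times X^n \rightarrow K, \qquad c: L^{(s)} \rightarrow K. \]
We call $P$ the \emph{domain} of $\bt$.
\end{enumerate}
\end{defn}

One should think of $\psi(\bar{x}; w)$ as a coloring of $s$-tuples $\bar{x}$ with parameter $w \in P$.
The function $c$ predicts the color from the indices of the sets from which the coordinates of $\bar{x}$ will be drawn.

\begin{ntn}
Given $\psi: X^{s+1} \times X^n \rightarrow K$ and $J \subseteq m < \omega$, define
$\psi^J : X^s \times X^{m+n} \rightarrow K^J$ by
\[ \psi^J(\bar{x}; \bar{z} \cat w) = \langle \psi( \langle z_h \rangle \cat \bar{x} ; w) : h \in J \rangle
\qquad (\bar{z} \in X^m, ~ w \in X^n). \]
The value of $m$ will be clear from the context. Given $c: L^{(s+1)} \rightarrow K$ and $i \in L$, define
$c_i^J : (L \setminus \{i\})^{(s)} \rightarrow K^J$ by letting $c^J_i(\eta)$ be the constant sequence with value $c(\langle i \rangle \cat \eta)$.
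\end{ntn}

\begin{defn} \label{d:ready}
We define when a test $(P, \psi, c)$ on $L$ is \emph{ready} over a supply $\bar{Y}$ on $L$, by induction on the number of variables.
\begin{enumerate}
\item A $0$-test is ready if $\psi(\emptyset; w) = c(\emptyset)$ for all $w \in P$.
\item An $(s+1)$-test is ready if for all $i \in L$, $P' \leq P$ and $\bar{Z} \leq \bar{Y}$ there are
\[ m < \omega, \qquad J \in [m]^N, \qquad Q \leq (Z_i)^m \times P', \qquad \bar{Z}' \leq \bar{Z} \rstr (L \setminus \{i\}) \]
such that the $s$-test $(Q, \psi^J, c^J_i)$ is ready over $\bar{Z}'$.
\end{enumerate}
In $(2)$, we call $(Q, \psi^J, c^J_i)$ a \emph{promotion} of the test.
\end{defn}

\begin{obs} \label{o:ready}
Suppose the $s$-test $(P, \psi, c)$ is ready over $\bar{Y}$.
\begin{enumerate}
\item If $P' \leq P$ and $\bar{Y}' \leq \bar{Y}$, then $(P', \psi, c)$ is ready over $\bar{Y}'$.
\item If $L' \subseteq L$, then $(P, \psi, c \rstr (L')^{(s)})$ is ready over $\bar{Y} \rstr L'$.
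\item If $g$ maps $K$ to a finite set, then $(P, g \circ \psi, g \circ c)$ is ready over $\bar{Y}$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) is immediate. The other two are clear for $s=0$ and follow by induction.
For (2), extend a given $\bar{Z} \leq \bar{Y} \rstr L'$ to $L$ by using the sets $Y_j$ for $j \notin L'$,
take a promotion, and restrict it to $L' \setminus \{i\}$. For (3), take a promotion of $(P, \psi, c)$ and
compose it with the map which applies $g$ to each coordinate of $K^J$.
\end{proof}

The next lemma says that any coloring can be made ready. It uses two finiteness arguments: one produces
interchangeable parameters, and the other makes their color independent of the request.

\begin{lemma} \label{l:ready}
Let $P \in \de_n$, let $\psi: X^s \times X^n \rightarrow K$ with $K$ finite, and let $\bar{Y}$ be a supply on $L$.
Then there are $P^* \leq P$, $\bar{Y}^* \leq \bar{Y}$ and $c$ such that $(P^*, \psi, c)$ is ready over $\bar{Y}^*$.
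\end{lemma}

\begin{proof}
We argue by induction on $s$, for all choices of the other data. The case $s=0$ is \ref{o:prod}(3).
Suppose the lemma holds for $s$, and let $\psi: X^{s+1} \times X^n \rightarrow K$.

For $i \in L$, let $E_i$ be the finite set of all functions from $(L \setminus \{i\})^{(s)}$ to $K$.
For $e \in E_i$, let $e^J(\eta) \in K^J$ be the constant sequence with value $e(\eta)$.
A \emph{request} is a pair $(P', \bar{Z})$ with $P' \leq P$ and $\bar{Z} \leq \bar{Y}$. Order requests coordinatewise.
Say that a request \emph{allows} $(i,e)$, where $i \in L$ and $e \in E_i$, if there are
\[ m < \omega, \qquad J \in [m]^N, \qquad Q \leq (Z_i)^m \times P', \qquad \bar{Z}' \leq \bar{Z} \rstr (L \setminus \{i\}) \]
such that $(Q, \psi^J, e^J)$ is ready over $\bar{Z}'$.

First, we show that for each $i \in L$, every request $(P', \bar{Z})$ allows some $(i,e)$. Let $m = N \cdot |E_i|$.
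Apply the inductive hypothesis to the set $(Z_i)^m \times P'$, the coloring $\psi^{m}$ (that is, $\psi^J$ for $J = m$),
and the supply $\bar{Z} \rstr (L \setminus \{i\})$. We obtain $Q$, $\bar{Z}'$ and
$d: (L \setminus \{i\})^{(s)} \rightarrow K^m$ such that $(Q, \psi^m, d)$ is ready over $\bar{Z}'$.
The $m$ coordinate functions of $d$ belong to $E_i$. So there are $J \in [m]^N$ and $e \in E_i$ such that
those with index in $J$ all equal $e$. By \ref{o:ready}(3), applied to the projection $K^m \rightarrow K^J$,
the test $(Q, \psi^J, e^J)$ is ready over $\bar{Z}'$.

Second, any pair allowed by a request is allowed by all larger requests, with the same witnesses.
Choose a request $(P^*, \bar{Y}^*)$ which allows as few pairs as possible. Then every smaller request allows exactly the same pairs.
For each $i \in L$ choose $e_i$ so that $(i, e_i)$ is one of them, and set $c(\langle i \rangle \cat \eta) = e_i(\eta)$.
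Then \ref{d:ready}(2) holds for $(P^*, \psi, c)$ and $\bar{Y}^*$.
\end{proof}

\section{The trapping condition} \label{s:trap}

In this section we show that sufficiently many ready tests, acting together, catch every finite superset of some finite set.

\begin{defn}
Let $\bt = (P, \psi, c)$ be an $s$-test and $w \in P$. We say $\bt$ \emph{catches $B$ at $w$} if $B$ splits an $s$-box
on which $\psi(\,\cdot\,; w)$ is constant, with value in $\rn(c)$.
\end{defn}

Restricting $c$ as in \ref{o:ready}(2) can only decrease its range. So if a restriction of $\bt$ catches $B$ at $w$, then so does $\bt$.
The purpose of promotion is explained by:

\begin{obs} \label{o:catch}
Suppose a promotion $(Q, \psi^J, c^J_i)$ of $\bt = (P, \psi, c)$ catches $B$ at $\bar{z} \cat w$.
If $z_h \in B$ and $z_{h'} \notin B$ for some $h, h' \in J$, then $\bt$ catches $B$ at $w$.
\end{obs}

\begin{proof}
Let $C$ be a box witnessing the hypothesis. Each member of $\rn(c^J_i)$ is a constant sequence with value in $\rn(c)$.
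So $\psi(\,\cdot\,;w)$ is constant on $\{z_h, z_{h'}\} \times C$, with value in $\rn(c)$, and $B$ splits this box.
\end{proof}

\begin{defn} \label{d:trap}
Let $\bar{s} = \langle s_a : a < a_* \rangle$ be a finite sequence of natural numbers, and let $\ell < \omega$.
Let $\Tr(\bar{s}, \ell)$ be the statement that $(A)$ implies $(B)$:
\begin{enumerate}
\item[(A)] $\bar{Y}$ is a supply on a set $L$ of size $\ell$, and for each $a<a_*$, $\bt_a$ is an $s_a$-test
with domain $P_a$ which is ready over $\bar{Y}$.
\item[(B)] There are points $x_i \in Y_i$ for $i \in L$, and sets $P'_a \leq P_a$ for $a < a_*$, with the following property.
For any choice of $w_a \in P'_a$ $(a<a_*)$ and any finite $B \supseteq \{ x_i : i \in L \}$, some $\bt_a$ catches $B$ at $w_a$.
\end{enumerate}
\end{defn}

The order of the entries of $\bar{s}$ is irrelevant. A ready $0$-test catches every set at every point of its domain, so
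\begin{equation} \label{e:base}
\Tr(\langle 0 \rangle, 0) \mbox{ holds.}
\end{equation}

\begin{theorem} \label{t:step}
Suppose we are given $\bar{s}$, $s$, $\ell$, $T$ and $\bar{s}^+$, where:
\begin{enumerate}
\item $\Tr(\bar{s} \cat \langle s \rangle, \ell)$ holds;
\item $T = \ell + 1$ and $T < N$;
\item $\bar{s}^+$ is $\bar{s}$ followed by $2T$ copies of $s+1$.
\end{enumerate}
Then $\Tr(\bar{s}^+, T^2)$ holds.
\end{theorem}

\begin{proof}
Suppose we are given a supply $\bar{Y}$ on $L = T \times T$, and tests which are ready over it, as in \ref{d:trap}(A).
\begin{itemize}
\item The tests corresponding to $\bar{s}$ will be called the \emph{reserves}. Each has a current domain, which shrinks
during the construction.
\item The other $2T$ tests form two teams, $\langle \bt_{0,i} : i<T \rangle$ and $\langle \bt_{1,i} : i<T \rangle$.
For $k<\omega$, write $\bt_{k,i}$ for $\bt_{k \bmod 2, \, i}$. Let $P^0_i$ and $P^1_i$ be the given domains of $\bt_{0,i}$ and $\bt_{1,i}$.
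\end{itemize}

\br
Our first task is to say what will be constructed. There are $\omega$ rounds. Round $k$ consists of the stages
$(k,0), \dots, (k,T-1)$, in this order. At stage $(k,i)$ we choose points $x^k_{i,j}$ for $j<T$.
We also promote $\bt_{k,i}$, obtaining an integer $m^k_i$, a set $J^k_i \in [m^k_i]^N$ and a domain
\begin{equation} \label{e:Q}
Q^k_i \leq (Y_{(i,i)})^{m^k_i} \times P^k_i.
\end{equation}
Call the first $T+1$ elements of $J^k_i$ the \emph{marked} coordinates. They exist because $T<N$.

At stage $(k,i)$ we also begin to choose a tuple $\bar{z}^k_i$ of length $m^k_i$, from left to right.
It will be finished at the end of round $k+1$. The part chosen so far is always an initial segment of a member of $Q^k_i$.
Its marked coordinates will receive, in order, the values
\begin{equation} \label{e:marked}
x^k_{i,i}, \quad x^{k+1}_{0,i}, \quad x^{k+1}_{1,i}, \quad \dots, \quad x^{k+1}_{T-1,i}.
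\end{equation}
Thus the test promoted at stage $(k,i)$ contributes one point to each stage of the next round.

\br
Our second task is to carry out stage $(k,i)$. There are four steps.

\br \noindent
\emph{Step 1: the supply.} We define $L^* \subseteq L$, identified with $T$ by the second coordinate,
and a supply $\bar{Z} = \langle Z_j : j<T \rangle \leq \bar{Y} \rstr L^*$.

If $k=0$, let $L^* = \{i\} \times T$ and $Z_j = Y_{(i,j)}$.

If $k>0$, let $L^* = \{ (j,j) : j<T \}$. For each $j<T$, exactly $i+1$ marked coordinates of $\bar{z}^{k-1}_j$ have been chosen.
Continue this tuple along $Q^{k-1}_j$ in any way, stopping just before its next marked coordinate, and call the result $u_j$. Let
\[ Z_j = \fst \big( (Q^{k-1}_j)_{u_j} \big). \]
This belongs to $\de$ by \ref{o:prod}(1), and is contained in $Y_{(j,j)}$ by (\ref{e:Q}).

In both cases $Z_i \subseteq Y_{(i,i)}$. Using \ref{o:prod}(5), shrink each $Z_j$ so that it omits the finitely many points
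$x^{k'}_{i',j'}$ chosen at earlier stages.

\br \noindent
\emph{Step 2: promotion.} By \ref{o:ready}, the restriction of $\bt_{k,i}$ to $L^*$, with domain $P^k_i$, is ready over $\bar{Z}$.
Apply \ref{d:ready}(2) at the index $i$. This gives $m^k_i$, $J^k_i$ and a promotion $\bt^+_{k,i}$, with domain contained in
$(Z_i)^{m^k_i} \times P^k_i$, which is ready over some $\bar{Z}' \leq \bar{Z} \rstr (T \setminus \{i\})$.

\br \noindent
\emph{Step 3: the inner trap.} The supply $\bar{Z}'$ has $\ell$ members. By \ref{o:ready}, the reserves are ready over it,
once they are restricted to its index set and given their current domains.
Apply $\Tr(\bar{s} \cat \langle s \rangle, \ell)$ to them and to the $s$-test $\bt^+_{k,i}$. We obtain
points $x^k_{i,j} \in Z'_j$ for $j \neq i$, new current domains for the reserves, and a smaller domain $Q^k_i$ for $\bt^+_{k,i}$.
Then (\ref{e:Q}) holds, and so does:
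\begin{quotation}
$(*)_{k,i}$ \ Choose any parameter from $Q^k_i$ for $\bt^+_{k,i}$, and any parameters from the new domains for the reserves.
Then every finite set containing $\{ x^k_{i,j} : j \neq i \}$ is caught, at the chosen parameter, by a reserve or by $\bt^+_{k,i}$.
\end{quotation}

\br \noindent
\emph{Step 4: fixing coordinates.} Choose $\bar{z}^k_i$ along $Q^k_i$, up to and including its first marked coordinate.
Let $x^k_{i,i}$ be the value of that coordinate. Now $x^k_{i,j} \in Z_j$ for every $j<T$, including $j=i$.
If $k>0$, then for each $j<T$ give the next marked coordinate of $\bar{z}^{k-1}_j$ the value $x^k_{i,j}$.
By the definition of $Z_j$, the result is an initial segment of a member of $Q^{k-1}_j$. This ends the stage.

\br
At the end of round $k+1$, all marked coordinates of each $\bar{z}^k_i$ have been chosen, and (\ref{e:marked}) holds.
Choose its remaining coordinates along $Q^k_i$ in any way, and set
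\begin{equation} \label{e:P}
P^{k+2}_i = (Q^k_i)_{\bar{z}^k_i}.
\end{equation}
By (\ref{e:Q}) and \ref{o:prod}(1), $P^{k+2}_i \leq P^k_i$. So the domains needed for round $k+2$ are defined when it begins.
This completes the construction.

\br
Our third task is to verify \ref{d:trap}(B). The required points are the $x^0_{i,j} \in Y_{(i,j)}$.
Each of the given tests has received a decreasing $\omega$-sequence of domains. By \ref{o:prod}(4), choose a lower bound
as its final domain. Fix a parameter in the final domain of each test, and a finite set $B$ containing all the $x^0_{i,j}$.
Suppose no reserve catches $B$ at its parameter.

Different stages chose different points, so not all of the points lie in $B$. Let $k+1$ be the first round which
chose a point outside $B$, say
\[ x^{k+1}_{i,j} \notin B. \]
Let $w$ be the parameter fixed for $\bt_{k,j}$. Since $w \in P^{k+2}_j$, we have $\bar{z}^k_j \cat w \in Q^k_j$ by (\ref{e:P}).
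All points of round $k$ belong to $B$, and the parameters of the reserves belong to the domains they received at stage $(k,j)$.
Hence, by $(*)_{k,j}$, the promotion $\bt^+_{k,j}$ catches $B$ at $\bar{z}^k_j \cat w$.

By (\ref{e:marked}), both $x^k_{j,j} \in B$ and $x^{k+1}_{i,j} \notin B$ occur in $\bar{z}^k_j$ at coordinates from $J^k_j$.
By Observation \ref{o:catch}, $\bt_{k,j}$ catches $B$ at $w$. This proves Theorem \ref{t:step}.
\end{proof}

\begin{concl} \label{c:sp}
If there is a rich family on $X$, then $\Sp_r(X)$ holds for all $r<\omega$.
The size of the set $F$ in \ref{d:sp} can be bounded in terms of $r$ alone.
\end{concl}

\begin{proof}
Fix $r \geq 1$. Begin with the pair $(\bar{s}, \ell) = (\langle 0 \rangle, 0)$. As long as the least entry $s$ of the sequence is
less than $r$, replace one occurrence of it by $2(\ell+1)$ copies of $s+1$, and then replace $\ell$ by $(\ell+1)^2$.
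Finitely many steps remove all entries equal to $0$, finitely many more remove all entries equal to $1$, and so on.
So the procedure ends with a pair $(\bar{s}_*, \ell_*)$, depending only on $r$, in which every entry of $\bar{s}_*$ equals $r$.

Let $N = \ell_* + 1$. At every step $\ell + 1 \leq \ell_* < N$. So $\Tr(\bar{s}_*, \ell_*)$ holds,
by (\ref{e:base}) and Theorem \ref{t:step}.

Now let $\chi$ be a finite coloring of $X^r$, regarded as a function on $X^r \times X^0$.
By Lemma \ref{l:ready}, there are a supply $\bar{Y}$ on a set of size $\ell_*$ and a function $c$ such that
$\bt = (\{\emptyset\}, \chi, c)$ is ready over $\bar{Y}$. Apply $\Tr(\bar{s}_*, \ell_*)$ with every test equal to $\bt$,
and let $F$ be the resulting set of at most $\ell_*$ points. Each finite $B \supseteq F$ is caught by $\bt$,
so it splits an $r$-box on which $\chi$ is constant.
\end{proof}

\section{Infinite VC-dimension} \label{s:main}

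The first statement is a theorem of ZFC.

\begin{theorem} \label{t:zfc}
If there is a rich family on $X$, then every cofinal family of finite subsets of $X$ has infinite VC-dimension.
\end{theorem}

\begin{proof}
Conclusion \ref{c:sp} and Claim \ref{c:vc}.
\end{proof}

An algebra is \emph{locally finite} if its finitely generated subalgebras are finite. Call a subset \emph{independent}
if none of its elements lies in the subalgebra generated by the others.

\begin{cor} \label{c:lattice}
Suppose there is a rich family on $\omega_2$. Then:
\begin{enumerate}
\item every lower finite join-semilattice of cardinality at least $\aleph_2$ has infinite breadth;
\item for no $n<\omega$ is there an $n$-ladder of cardinality $\aleph_2$;
\item every locally finite algebra of cardinality at least $\aleph_2$ has independent sets of all finite sizes.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{t:zfc}, $\vc \leq \aleph_2$. So (1) and (2) follow from Observation \ref{o:lattice}.
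For (3), the finite subalgebras form a cofinal family, and any set which they shatter is independent.
\end{proof}

\begin{rmk}
\emph{One might expect to refute (3) in ZFC by the induction which trades a cardinal for a higher amalgamation problem.
That induction works for colorings, as in \cite{MiSh}, \S 2. For locally finite structures, however, the step over a countable base
needs finite subsets of the base which are closed in several extensions at once, and these need not exist.
For example, closing subsets of $\omega$ under the pairs $\{2k, 2k+1\}$ is locally finite, and so is closing under the pairs
$\{2k+1, 2k+2\}$, but no nonempty finite set is closed in both senses.
We understand \cite{BKL} to assert, in ZFC, the existence of locally finite structures of size $\aleph_r$
with no independent set of size $r+2$. For $r \geq 2$ that assertion is incompatible with \ref{c:lattice}(3),
and so it needs an additional hypothesis if a measurable cardinal is consistent.}
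\end{rmk}

We can now answer Question \ref{q:main}, and determine all possible values of $\vc$.

\begin{theorem} \label{t:main}
Assume that ZFC is consistent with the existence of a measurable cardinal. Then each of the statements
\[ \vc = \aleph_2, \qquad \vc = \aleph_3, \qquad \dots, \qquad \vc = \aleph_\omega \]
is consistent with ZFC $+$ GCH, and no other value is possible.
In particular, for each $2 \leq n < \omega$, the existence of a cofinal family of finite subsets of $\omega_n$ with finite
VC-dimension is independent of ZFC $+$ GCH.
\end{theorem}

\begin{proof}
Other values are excluded by Theorem \ref{t:bbks}. Start in a model with a measurable cardinal $\kappa$ in which GCH holds and
$\square_{\aleph_m}$ holds for all $1 \leq m<\omega$, such as $L[U]$. By Theorem \ref{t:notaro} and Observation \ref{o:lattice},
each $\omega_m$ has a cofinal family $\eff_m$ of finite VC-dimension. So $\vc = \aleph_\omega$ in this model;
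the consistency of this value was already known \cite{BKP}, \cite{Notaro1}.

Let $2 \leq n < \omega$, and force with $\Col(\aleph_{n-1}, {<}\kappa)$. This preserves GCH and all cardinals up to $\aleph_{n-1}$,
and makes $\kappa$ equal to $\aleph_n$. Cofinality and VC-dimension refer only to finite sets, so $\eff_{n-1}$ still witnesses
that $\vc > \aleph_{n-1}$. By Claim \ref{c:gjm} there is a rich family on $\omega_n$, and so $\vc \leq \aleph_n$ by Theorem \ref{t:zfc}.
\end{proof}

Some large cardinal is necessary for $\vc = \aleph_2$. By Observation \ref{o:lattice}, this value excludes $3$-ladders of size $\aleph_2$,
so by \cite{Notaro2} its consistency implies that of a Mahlo cardinal. We have not determined the exact consistency strength,
which lies between a Mahlo cardinal and a measurable one.

\end{document}
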